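\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\L{\Lambda}

\begin{document}
\title[Gradient Gibbs measures and the logistic map]{Gradient Gibbs measures for the SOS model on a Cayley tree and the logistic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integer-valued SOS (solid-on-solid) model on a Cayley tree and give a short proof of the theorem of Henning, K\"ulske, Le Ny and Rozikov which counts the gradient Gibbs measures (GGMs) of a class of $4$-periodic boundary laws on the binary tree. After a rescaling, the solutions are read off from the logistic map with parameter $\cosh\beta$, and the Cauchy--Schwarz inequality shows that their GGMs are distinct. The proof also corrects the count at one temperature: for $\cosh\beta=1+\sqrt5$ there are three measures, not four. The companion theorem on $3$-periodic boundary laws, for trees of any order $k\geq2$, is obtained in the same way.
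\end{abstract}
\maketitle

{\bf Mathematics Subject Classifications (2010).} 82B26 (primary); 60K35 (secondary)

{\bf Key words.} {\em SOS model, Cayley tree, gradient Gibbs measure, boundary law, logistic map}.

\section{Introduction}

In the solid-on-solid (SOS) model every vertex $x$ of a graph carries an integer height $\omega_x$, and every edge costs the absolute difference of the heights at its ends. The energy does not change when a constant is added to all heights. It is therefore natural to study the laws of the height differences, the \emph{gradient Gibbs measures} (GGMs).

On a tree, Gibbs measures which are Markov chains are described by Zachary's normalisable boundary laws \cite{Z}. A boundary law which is periodic in the height is never normalisable, but K\"ulske and Schriever \cite{KS} showed that it still defines a GGM, and found the $2$-periodic laws of the SOS model on the binary tree. Henning, K\"ulske, Le Ny and Rozikov \cite{HKLR} then treated the $4$-periodic laws of the form $(1,A,1,B)$. Their main result \cite[Theorem 4]{HKLR} says that the number of the associated GGMs increases from one to four as $\tau=2\cosh\beta$ passes through the values $4$, $6$ and $2+2\sqrt5$. They also counted the GGMs of a class of $3$-periodic laws on trees of any order \cite[Theorem 5]{HKLR}. Further periodic solutions can be found in \cite{HR} and \cite{R}.

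The proof in \cite{HKLR} converts the boundary law equation into a recursion by rearranging one-sided series, and solves the recursion in nested radicals. The measures are then told apart by a separate lemma for each of the periods $2$, $3$ and $4$, together with estimates of the radicals, one of them numerical. Later Henning and K\"ulske \cite[Theorem 5]{HK} proved that a periodic boundary law is always determined by its GGM up to a factor and a shift, by studying the long-run behaviour of the heights along an infinite path. See \cite[Theorem 4.2]{JKR} for the same statement in the random homomorphism model.

The goal of this paper is a short proof of both counting theorems which uses none of these results. It has two steps. First, we obtain identifiability for all periods from the finite-volume marginals by taking two scalar products. Second, we normalise the constant in the boundary law equation instead of the value of the law at height zero. On the binary tree the equation then reads
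\[
\tfrac12(v_{i-1}+v_{i+1})=f(v_i),\qquad f(t)=rt(1-t),\qquad r=\cosh\beta .
\]
Thus $f$ is the logistic map, and the GGMs in question correspond to its positive fixed point, its $2$-cycle, and those preimages of its critical point which lie below its maximum value. These can be counted without computing any radicals. The three thresholds become the familiar parameters $r=2$, $3$ and $1+\sqrt5$, at which the fixed point is superstable, the $2$-cycle is born, and the $2$-cycle is superstable.

One point of the original statement has to be changed. At $\tau=2+2\sqrt5$ it asserts that there are four measures, but two of the solutions listed there coincide and the correct number is three (Remark \ref{rk:end}). For all other $\tau$ we prove the statement as given in \cite{HKLR}.

Section 2 fixes the notation. Section 3 recalls how a periodic boundary law defines a GGM and proves identifiability. Section 4 simplifies the boundary law equation and counts its solutions, which gives Theorems \ref{thm:4} and \ref{thm:3}.

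\section{Preliminaries}

{\it Cayley tree.} For $k\geq2$ let $\Gamma^k=(V,L)$ be the infinite tree in which all vertices have degree $k+1$. The case $k=2$ is the binary tree. Edges are written as $\langle x,y\rangle$, and $\partial\L$ is the set of vertices outside $\L\subset V$ which have a neighbour in $\L$. A finite connected set $\L\neq\emptyset$ has $|\partial\L|=(k-1)|\L|+2$, so that $|\partial\L|$ takes arbitrarily large values.

{\it SOS model.} Height configurations $\omega\in\Z^V$ have the formal energy
\[
H(\omega)=\sum_{\langle x,y\rangle\in L}|\omega_x-\omega_y| .
\]
For an inverse temperature $\beta>0$ we put
\[
\theta=e^{-\beta},\qquad Q(j)=\theta^{|j|}\quad(j\in\Z),\qquad \tau=\theta+\theta^{-1},\qquad r=\tau/2=\cosh\beta>1 .
\]

{\it Sequences.} For a bounded sequence $u$ on $\Z$ we write $(Q*u)_i=\sum_jQ(j)u_{i-j}$. Powers of sequences are taken termwise. The sequences $T^su=(u_{i+s})_{i\in\Z}$, $s\in\Z$, are the \emph{shifts} of $u$. A $q$-periodic sequence is identified with the vector $(u_0,\dots,u_{q-1})$, indexed by $\Z_q=\Z/q\Z$.

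\section{Gradient Gibbs measures and periodic boundary laws}

{\it Gradient configurations.} Orient the edges in some way. The gradient of $\omega$ is the element $\nabla\omega$ of $\Z^L$ with coordinates $\omega_y-\omega_x$, $\langle x,y\rangle\in L$. Since there are no cycles, every $\eta\in\Z^L$ is the gradient of a height configuration, which is unique up to an additive constant. A probability measure on $\Z^L$ is a \emph{gradient Gibbs measure} if, for each finite $\L\subset V$, its conditional law given all height differences between vertices outside $\L$ has weights proportional to $\prod_{b\cap\L\neq\emptyset}Q(\eta_b)$.

{\it Boundary laws.} All boundary laws in this paper are spatially homogeneous, in the following sense.

\begin{defn}
A \emph{periodic boundary law} is a periodic sequence $l\in(0,\infty)^\Z$ such that, for some $c>0$,
\begin{equation}\label{bl}
l=c\,(Q*l)^k .
\end{equation}
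\end{defn}

The next theorem defines the measures to be counted. It is the only result on Gibbs measures that we quote.

\begin{thm}[Theorem 4.1 and Remark 4.2 in \cite{KS}]\label{thm:KS}
For every $q$-periodic boundary law $l$ there is a spatially homogeneous GGM $\nu^l$ with the following marginals. If $\L\subset V$ is finite and connected and $\omega\in\Z^{\L\cup\partial\L}$, then
\begin{equation}\label{marg}
\nu^l\big(\eta_b=(\nabla\omega)_b\text{ for all $b$ meeting }\L\big)
=\frac1{Z^l_\L}\Big(\sum_{s\in\Z_q}\prod_{y\in\partial\L}l_{s+\omega_y}\Big)\prod_{b\cap\L\neq\emptyset}Q\big((\nabla\omega)_b\big),
\end{equation}
where the constant $Z^l_\L>0$ does not depend on $\omega$.
\end{thm}

Replacing $q$ by a multiple changes only $Z^l_\L$, so the choice of the period is immaterial.

{\it Identifiability.} The statement of the following lemma is due to Henning and K\"ulske \cite{HK}. The bracket in \eqref{marg} is a higher-order autocorrelation of $l$, and the fact that autocorrelations determine a function up to translation goes back to Adler and Konheim \cite{AK}. Our proof uses the standard observation that high tensor powers of distinct positive unit vectors are almost orthogonal.

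\begin{lemma}\label{lem:id}
Two periodic boundary laws $l$ and $m$ satisfy $\nu^l=\nu^m$ if and only if $m$ is a positive multiple of a shift of $l$.
\end{lemma}

\begin{proof}
Shifting $l$ does not change the bracket in \eqref{marg}, and rescaling $l$ multiplies it by a constant. This gives the ``if'' part.

Now let $\nu^l=\nu^m$. Choose a common period $q$ and rescale $l$ and $m$ to Euclidean unit vectors in $\mathbb R^q$. Let $\L$ be finite and connected, and put $n=|\partial\L|$. In \eqref{marg} the heights on $\partial\L$ are arbitrary and $Q>0$. Hence, with $c_\L=Z^l_\L/Z^m_\L$,
\[
\sum_{s\in\Z_q}l_{s+i_1}\cdots l_{s+i_n}=c_\L\sum_{s\in\Z_q}m_{s+i_1}\cdots m_{s+i_n}
\qquad\text{for all } i_1,\dots,i_n\in\Z_q .
\]
Multiply this by $l_{i_1}\cdots l_{i_n}$ and sum over $i_1,\dots,i_n$. Then do the same with $m$ in place of $l$ as the multiplier. In terms of
\[
A_n=\sum_{s\in\Z_q}(T^sl\cdot m)^n=\sum_{s\in\Z_q}(T^sm\cdot l)^n ,
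\]
where the dot is the scalar product, the two results are
\[
c_\L A_n=\sum_{s\in\Z_q}(T^sl\cdot l)^n\geq1,\qquad A_n=c_\L\sum_{s\in\Z_q}(T^sm\cdot m)^n\geq c_\L .
\]
In both inequalities we kept only the term $s=0$. Thus $A_n^2\geq c_\L A_n\geq1$ for arbitrarily large $n$, which forces $T^sl\cdot m\geq1$ for some $s$. By the equality case of the Cauchy--Schwarz inequality, $m=T^sl$.
\end{proof}

\section{Translation-invariant solutions}

\subsection{A simplification of the equation (\ref{bl})}

Put $f(t)=r(t-t^k)$. A \emph{profile} is a periodic sequence $v\in(0,\infty)^\Z$ with
\begin{equation}\label{prof}
\tfrac12(v_{i-1}+v_{i+1})=f(v_i),\qquad i\in\Z .
\end{equation}
The passage to a three-term recursion comes from \cite[Proposition 1]{HKLR}, where the normalisation is $v_0=1$. We use the scaling to fix the constant in the equation instead, as is done for instance in \cite{AM} for normalisable laws.

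\begin{pro}\label{pro:red}
If $v$ is a profile, then $v^k$ is a boundary law, and every periodic boundary law is a multiple of $v^k$ for exactly one profile $v$. Two profiles give the same GGM if and only if they are shifts of each other.
\end{pro}

\begin{proof}
Let $(Du)_i=\tau u_i-u_{i-1}-u_{i+1}$. The sequence $DQ$ vanishes at $i\neq0$ and equals $\kappa=\theta^{-1}-\theta>0$ at $i=0$. As $Q$ is summable, it follows that
\[
D(Q*u)=Q*(Du)=\kappa u\qquad\text{for bounded }u .
\]
For a positive periodic $u$, equation \eqref{bl} for $l=u^k$ says that $u$ is a positive multiple of $Q*u^k$. By the last display this is equivalent to $Du=Cu^k$ for some $C>0$. Replacing $u$ by $\lambda u$ replaces $C$ by $\lambda^{1-k}C$. So exactly one positive multiple $v$ of $u$ satisfies $Dv=\tau v^k$, which is \eqref{prof}.

Shifts of profiles are profiles, and we have just seen that proportional profiles are equal. The last assertion therefore follows from Lemma \ref{lem:id}.
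\end{proof}

It remains to count profiles up to shifts.

\subsection{A class of $4$-periodic profiles}

Let $k=2$. Then $f(t)=rt(1-t)$ is symmetric about $1/2$, where it takes its maximum $r/4$. We consider the $4$-periodic boundary laws
\begin{equation}\label{type4}
l=(1,A,1,B),\qquad A,B>0 .
\end{equation}
They correspond to the profiles $v=(p,a,p,b)$, via $A=(a/p)^2$ and $B=(b/p)^2$. For such $v$, equation \eqref{prof} reads
\begin{equation}\label{sys}
f(a)=f(b)=p,\qquad f(p)=\tfrac12(a+b).
\end{equation}

\begin{pro}\label{pro:4}
Up to shifts, the profiles of the form $(p,a,p,b)$ are the following.
\begin{itemize}
\item[1.] There is one constant profile for every $r>1$.
\item[2.] There is one of minimal period $2$ if $r>3$, and none otherwise.
\item[3.] There is none of minimal period $4$ if $r\leq2$, one if $2<r\leq1+\sqrt5$, and two if $r>1+\sqrt5$.
\end{itemize}
\end{pro}

\begin{proof}
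{\bf Case $a=b$.} Here \eqref{sys} says $f(p)=a$ and $f(a)=p$, so we are looking for the fixed points and $2$-cycles of $f$. With $t=a/p$ the equations become $r(1-p)=t$ and $r(1-tp)=1/t$. The first gives $p=1-t/r$, and the second then turns into
\[
(t-1)(t+t^{-1}+1-r)=0 .
\]
Every positive root satisfies $t<r$, so it gives $p>0$ and hence a profile. The root $t=1$ gives the constant one. Positive roots $t\neq1$ exist exactly when $r>3$. They form a pair $t,t^{-1}$, which is interchanged by the shift $T$.

{\bf Case $a\neq b$.} The minimal period is now $4$. By the symmetry of $f$, the equality $f(a)=f(b)$ means $a+b=1$. So \eqref{sys} says that $f(p)=1/2$ and that $a,b$ are the two preimages of $p$ under $f$. Two distinct positive preimages exist exactly when $0<p<r/4$. Their order is reversed by $T^2$, while $p$ is unaffected by shifts, being the only value that recurs at distance two. Hence we have to count the solutions of
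\[
f(p)=1/2,\qquad 0<p<r/4 .
\]
If $r\leq2$ there is none, because $p<r/4\leq1/2$ implies $f(p)<r/4\leq1/2$. If $r>2$, then $f(p)=1/2$ has two roots $0<p_-<1/2<p_+$, and $r/4>1/2$. So $p_-$ always counts. Since $f$ decreases on $[1/2,\infty)$, the root $p_+$ counts exactly when $f(r/4)<1/2$. Finally,
\[
\tfrac12-f(r/4)=\tfrac1{16}(r-2)(r^2-2r-4),
\]
and for $r>2$ this is positive exactly when $r>1+\sqrt5$.
\end{proof}

\subsection{Gradient Gibbs measures of the $4$-periodic boundary laws}

Shifts preserve the minimal period, so by Proposition \ref{pro:red} the three numbers in Proposition \ref{pro:4} are to be added. With $\tau=2r$ this proves the main theorem.

\begin{thm}\label{thm:4}
On the binary tree, the number of distinct GGMs $\nu^l$ of the SOS model with a boundary law $l$ of the form \eqref{type4} is exactly
\begin{itemize}
\item[1.] one, if $\tau\leq4$;
\item[2.] two, if $4<\tau\leq6$;
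\item[3.] three, if $6<\tau\leq2+2\sqrt5$;
\item[4.] four, if $\tau>2+2\sqrt5$.
\end{itemize}
\end{thm}

\begin{rk}\label{rk:end}
In \cite[Theorem 4]{HKLR} the value $\tau=2+2\sqrt5$ is placed in the fourth case. At this value $p_+=r/4$, so the two preimages of $p_+$ merge at $1/2$. The resulting profile $(r/4,1/2,r/4,1/2)$ is the $2$-cycle, which has been counted already. This can also be checked in the formulas of \cite[Section 4.2]{HKLR}: in the notation used there, $\tau^2-4\tau=16$ gives $a_5=b_5=a_1=(\sqrt5-1)/2$.
\end{rk}

\begin{rk}
The remaining $4$-periodic laws on the binary tree are found just as quickly. If no shift of a profile $(p,a,p',b)$ is covered by Proposition \ref{pro:4}, then $p\neq p'$ and $a\neq b$. From $f(p)=f(p')=(a+b)/2$ and $f(a)=f(b)=(p+p')/2$ we get $p+p'=a+b=1$, so $f$ equals $1/2$ at all four entries. The profile is thus a shift of $(p_-,p_-,p_+,p_+)$, a solution which appears in \cite{R}. Dropping the restriction \eqref{type4} therefore adds one GGM if $\tau>4$, and none otherwise.
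\end{rk}

\subsection{$3$-periodic boundary laws on the tree of order $k$}

Let $k\geq2$ be arbitrary, and consider the boundary laws
\begin{equation}\label{type3}
l=(1,a^k,a^k),\qquad a>0,\quad a\neq1 .
\end{equation}
As in \cite{HKLR}, we count them by Descartes' rule of signs, using the function
\[
\psi(a)=2+\frac{2a^k+1}{a+a^2+\dots+a^{k-1}},\qquad a>0 .
\]
It tends to infinity at $0$ and at $\infty$, so we may define
\[
\tau_c=\min_{a>0}\psi(a)>2,\qquad \tau_0=\psi(1)=\frac{2k+1}{k-1}.
\]
The logarithmic derivative of $\psi-2$ at $a=1$ is $2k/3-k/2\neq0$, and hence $\tau_c<\tau_0$.

\begin{thm}\label{thm:3}
On the Cayley tree of order $k\geq2$, the number of distinct GGMs $\nu^l$ of the SOS model with a boundary law $l$ of the form \eqref{type3} is exactly
\begin{itemize}
\item[1.] zero, if $\tau<\tau_c$;
\item[2.] one, if $\tau=\tau_c$ or $\tau=\tau_0$;
\item[3.] two, if $\tau>\tau_c$ and $\tau\neq\tau_0$.
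\end{itemize}
None of these measures comes from a $4$-periodic boundary law. In particular they differ from those of Theorem \ref{thm:4}.
\end{thm}

\begin{proof}
The corresponding profiles are $(p,ap,ap)$ with $a\neq1$. They have minimal period $3$, so the last claim follows from Proposition \ref{pro:red}. Different values of $a$ give profiles which are not shifts of each other, because $a$ is the ratio of the repeated entry to the single one. So we only have to count the possible values of $a$.

Equation \eqref{prof} at $i=0$ gives $rp^{k-1}=r-a$. The equations at $i=1,2$ then both become
\[
2a^k(r-a)=(\tau-1)a-1 .
\]
A solution $a\geq r$ is impossible, since the right side would be positive and the left side would not. Thus every positive solution determines a unique $p>0$. After division by $a-1$ the equation is
\[
P(a):=2a^k-(\tau-2)(a^{k-1}+\dots+a)+1=0,\qquad\text{that is,}\qquad\psi(a)=\tau .
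\]
The coefficients of $P$ change sign twice, so $P$ has at most two positive roots, counted with multiplicity. If $\tau<\tau_c$ there is none. If $\tau=\tau_c$, then $P\geq0$ on $(0,\infty)$, so every positive root is multiple and there is exactly one. If $\tau>\tau_c$, the intermediate value theorem for $\psi$ gives two. The excluded value $a=1$ is a root exactly when $\tau=\tau_0$.
\end{proof}

\end{document}
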